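\documentclass[11pt,reqno]{amsproc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[A M\"untz-type theorem for subnormality]
{A M\"untz-type theorem for\\ Embry's subnormality criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
By theorems of Embry and Lambert, a bounded operator $A$ is subnormal
exactly when $\{\|A^nh\|^2\}_{n\ge0}$ is a Stieltjes moment sequence for
every vector $h$. We ask for which sets $S$ of positive integers it is
enough to impose the moment condition at the exponents $n\in S\cup\{0\}$.
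For sets satisfying a mild gap condition, the answer is
\[
  1\in S\qquad\text{and}\qquad\sum_{n\in S}\frac1n=\infty .
\]
For arbitrary sets these conditions are necessary, and they become
sufficient when $1/n$ is divided by a fixed power of $\log\log n$.
The primes together with $1$ suffice. We also obtain a sparse
Positivstellensatz on $[0,1]$ and a criterion for joint subnormality.
The proof is an induction on scales which uses the positivity of the
representing measures at every step.
\end{abstract}
\maketitle

\section{Introduction}

A bounded operator $A$ on a complex Hilbert space $\HH$ is
\emph{subnormal} if it is the restriction of a normal operator to an
invariant subspace. Embry \cite{Embry} proved that this happens if and
only if there is a compactly supported semispectral measure $F$ on
$[0,\infty)$, with $F([0,\infty))=I$, such that
\begin{equation}\label{eq:embry}
  A^{*n}A^n=\int t^n\,F(dt),\qquad n\in\N=\{1,2,\ldots\}.
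\end{equation}
The quasinormal operators are those for which $F$ is a spectral measure.
Lambert \cite{Lambert} replaced \eqref{eq:embry} by a condition on
individual vectors (Theorem~\ref{thm:lambert} below).

Suppose that \eqref{eq:embry} is known only for $n$ in a set $S\subseteq\N$.
If $1\in S$ and $F$ is spectral, the identities read $A^{*n}A^n=(A^*A)^n$,
$n\in S$. This is the setting of the reduced Embry problem. After earlier
work in \cite{Uchiyama,JJS,P18}, it was solved by Pietrzycki \cite{P26},
who showed that any two exponents greater than one imply quasinormality.
Here we study the problem for Embry's criterion itself, with $F$
arbitrary.

Put $S_0=S\cup\{0\}$. A sequence $\{\gamma_n\}_{n\ge0}$ is an
\emph{$S$-moment sequence} if there is a finite positive Borel measure
$\mu$ on $[0,\infty)$ such that $\gamma_n=\int t^n\,d\mu$ for $n\in S_0$.
We say that $S$ \emph{forces subnormality} if a bounded operator $A$ is
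subnormal whenever $\{\|A^nh\|^2\}_{n\ge0}$ is an $S$-moment sequence for
all $h\in\HH$. This hypothesis follows from \eqref{eq:embry} for $n\in S$,
and our counterexamples satisfy \eqref{eq:embry} for $n\in S$. Our results
therefore hold in both formulations.

Information on some powers of an operator need not pass to the others.
For instance, a hyponormal root of a subnormal operator can fail to be
subnormal \cite{Stampfli}, although a conditionally positive definite
root cannot \cite{JJPS}. Aouichaoui, Stochel and Stochel \cite{ASS}
recently showed that the square in Lambert's test may be replaced by any
positive power; their test still involves every $n$. The moment problem
for a single sequence with gaps goes back to Hausdorff \cite{Hausdorff}
and Feller \cite{Feller} (see the survey \cite{diDio}). We know of no
earlier work on the question above.

Our main result identifies the threshold for regularly spaced sets.

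\begin{theorem}\label{thm:main}
Suppose that $S=\{n_1<n_2<\cdots\}\subseteq\N$ satisfies
\begin{equation}\label{eq:gap}
  \inf_{i}\ \frac{i\,(n_{i+1}-n_i)}{n_i}>0 .
\end{equation}
Then $S$ forces subnormality if and only if $1\in S$ and
$\sum_{n\in S}1/n=\infty$. Moreover, the set consisting of $1$ and the
primes forces subnormality.
\end{theorem}

Condition \eqref{eq:gap} holds whenever $n_i/i$ or $n_{i+1}-n_i$ is
eventually nondecreasing. It also holds for the set formed by $1$ and the
numbers $\lfloor i(\log i)^a\rfloor$, $i\ge3$, where $a\ge0$. This set
thus forces subnormality exactly when $a\le1$.

Theorem~\ref{thm:main} is not a formal consequence of M\"untz's theorem.
Let $\mu_k$ be the measure attached to the vector $A^kh$. M\"untz's
theorem shows that each $\mu_k$ is unique, but what has to be proved is
that $t^k\mu_0$ and $\mu_k$ agree. A priori they share only the moments
indexed by $S_0\cap(S_0-k)$. For the primes, Brun's sieve shows that the
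reciprocals of these indices have a finite sum for every $k\ge1$.

We deduce Theorem~\ref{thm:main} from a result about arbitrary sets.

\begin{theorem}\label{thm:general}
Let $S\subseteq\N$.
\begin{enumerate}
\item[(i)] If $S$ forces subnormality, then $1\in S$ and
$\sum_{n\in S}1/n=\infty$.
\item[(ii)] If $1\in S$ and one of the following conditions holds, then
$S$ forces subnormality:
\begin{enumerate}
\item[(a)] $S$ contains a sequence $n_1<n_2<\cdots$ satisfying
\eqref{eq:gap} and $\sum_i1/n_i=\infty$;
\item[(b)] $\displaystyle\sum_{n\in S,\ n\ge16}
\frac1{n(\log\log n)^{34}}=\infty$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Condition (b) assumes nothing about the spacing or the arithmetic of $S$.
It holds, for example, if for some $\varepsilon>0$ and all large $x$ the
set $S$ has at least $x/(\log x)^{1-\varepsilon}$ elements below $x$.
The exponent $34$ has not been optimized. We have not been able to remove
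the factor $(\log\log n)^{34}$, so the converse of (i) remains open for
sets satisfying neither (a) nor (b).

Our second main result gives a dual form of Theorem~\ref{thm:general}
and extends it to several operators. Let $\mathcal P_S$ be the real
linear span of $\{t^n:n\in S_0\}$.

\begin{theorem}\label{thm:dual}
Let $S$ satisfy the hypotheses of Theorem~\textup{\ref{thm:general}(ii)}.
\begin{enumerate}
\item[(i)] Every real polynomial that is strictly positive on $[0,1]$ is
a finite sum $\sum_{k\ge0}t^kp_k(t)$, where $p_k\in\mathcal P_S$ and
$p_k\ge0$ on $[0,1]$.
\item[(ii)] A commuting tuple $\mathbf A=(A_1,\ldots,A_d)$ of bounded
operators is jointly subnormal if, for each $h\in\HH$, there is a positive
Borel measure $\mu_h$ on $[0,\infty)^d$ with
$\|\mathbf A^\alpha h\|^2=\int t^\alpha\,d\mu_h$ for all $\alpha\in S_0^d$.
\end{enumerate}
\end{theorem}

For a different use of cones multiplied by monomials, in the study of
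sparse polynomials, see \cite{AS}.

We prove Theorem~\ref{thm:general} in Section~\ref{sec:general},
Theorem~\ref{thm:main} in Section~\ref{sec:main} and
Theorem~\ref{thm:dual} in Section~\ref{sec:dual}.

The central step is Proposition~\ref{prop:step}. Write $t=e^{-x}$. If $S$
has $\delta D$ well separated elements in $[D,2D)$, then the measures
$\mu_k$ are compatible, up to a very small error, on an interval
$0\le x\le c\delta$. Removing this part and translating in $x$ leaves a
positive system of the same kind at a smaller scale. M\"untz's series
measures the total length removed. The tools are classical: Hermite
interpolation, the two-constants theorem, a Gaussian form of Perron's
formula, and multiplication of an analytic function by its reflection to
cancel an oscillating factor.

\section{Preliminaries}

We use the following criteria. The first is due to Lambert for injective
operators.

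\begin{theorem}[{\cite{Lambert}, \cite[Theorem~7]{SS}}]\label{thm:lambert}
A bounded operator $A$ is subnormal if and only if
$\{\|A^nh\|^2\}_{n\ge0}$ is a Stieltjes moment sequence for every
$h\in\HH$.
\end{theorem}

\begin{theorem}[\cite{Athavale}]\label{thm:athavale}
A commuting tuple $\mathbf A$ of contractions is jointly subnormal if
$\sum_{0\le\alpha\le m}(-1)^{|\alpha|}\binom m\alpha
\mathbf A^{*\alpha}\mathbf A^\alpha\ge0$ for every multi-index $m$.
\end{theorem}

For a real Borel measure $\nu$ on $[0,\infty]$, we write $\|\nu\|$ for its
total variation and put
\[
  \widehat\nu(z)=\int_{[0,\infty)}e^{-zx}\,d\nu(x),\qquad \re z>0.
\]
For $n\ge1$, the function $e^{-nx}$ is taken to vanish at $x=\infty$.
The next two lemmas are quantitative forms of standard estimates.

\begin{lemma}\label{lem:interpolation}
Let $T\ge16$, $E\ge2T^2$, $v\in\mathbb R$ and $\rho>0$. Let
$X\subseteq[v-\rho,v+\rho]$ be a finite set with $\#X\ge E$ whose points
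are at least $\rho e^{-T}/\#X$ apart. Suppose that $f$ is analytic near
the disc $|z-v|\le10\rho$, that $|f|\le e^{E/T^2}$ on this disc, and that
$|f|\le e^{-E}$ on $X$. Then
\[
  |f(z)|\le e^{-E/T^2},\qquad |z-v|\le2\rho .
\]
\end{lemma}

\begin{proof}
Put $m=\lceil E/(4T)\rceil$. Taking every $\lfloor\#X/m\rfloor$-th point
of $X$, we find $m$ points that are at least $s=\rho e^{-T}/(2m)$ apart.
On $|z-v|\le2\rho$, the sum of the moduli of their Lagrange polynomials is
at most
\[
  \sum_{i=1}^m\frac{(3\rho/s)^{m-1}}{(i-1)!\,(m-i)!}
  =\frac{(12me^T)^{m-1}}{(m-1)!}\le(12e^{T+1})^m\le e^{2Tm}.
\]
By Hermite's integral formula on the circle $|z-v|=10\rho$, the
interpolation error is at most $2\cdot3^{-m}e^{E/T^2}$. Therefore
\[
  |f(z)|\le e^{2T-E/2}+2e^{-E/(4T)+E/T^2}\le3e^{-E/(8T)}\le e^{-E/T^2}.
  \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cutoff}
Let $D>0$, let $E$ exceed a suitable absolute constant, and put
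$\kappa=E/D$. There is a Borel function $\chi\colon[0,\infty]\to[0,1]$,
with $\chi=0$ on $[0,\kappa/16)$ and $\chi\ge1/2$ on $[\kappa/8,\infty]$,
which has the following property. If $\|\nu\|\le8$ and
$|\widehat\nu(z)|\le32e^{-\kappa\re z}$ for $\re z>0$, $|z|\le2D$, then
\[
  \Bigl|\int(1-\chi)\,d\nu\Bigr|\le e^{-E/600}.
\]
\end{lemma}

\begin{proof}
Put $b=\kappa/8$ and $s=\kappa/(2D)$. With $\Phi$ the standard normal
distribution function, let
\[
  \varphi(x)=\Phi\Bigl(\frac{b-x}{\sqrt{2s}}\Bigr)
  =\frac1{2\pi i}\int_{\re z=D/2}e^{(b-x)z+sz^2}\,\frac{dz}z,
  \qquad\varphi(\infty)=0 .
\]
For $z=D/2+iy$ we have $|e^{bz+sz^2}|=e^{3E/16-sy^2}$. Apply Fubini's
theorem, and use $|\widehat\nu|\le32e^{-E/2}$ for $|y|\le D$ and
$|\widehat\nu|\le8$ for $|y|>D$. Since $sD^2=E/2$, this gives
\[
  \Bigl|\int\varphi\,d\nu\Bigr|
  \le\frac{e^{3E/16}}{\pi D}\Bigl(64D+\frac{16D}E\Bigr)e^{-E/2}
  \le26e^{-5E/16}.
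\]
On $[0,\kappa/16)$ we have
$0\le1-\varphi\le e^{-(\kappa/16)^2/(4s)}=e^{-E/512}$. Define $\chi$ to be
$0$ on this interval and $1-\varphi$ elsewhere. Then
$|\int(1-\chi)\,d\nu|\le26e^{-5E/16}+8e^{-E/512}\le e^{-E/600}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

Until the proof of part (i) at the end of this section, we assume that
$1\in S$. Given finite positive Borel measures $\mu_k$ on $[0,\infty]$,
indexed by the integers $k\in[0,N]$, put
\[
  g_k=\|\mu_k\|,\qquad
  \Delta(k,n)=\widehat\mu_k(n)-g_{k+n},\qquad n\in\N,\ k+n\le N.
\]
We call the family an \emph{$(N,E)$-system} if $g_0\le1$, all $g_k\le2$,
and
\[
  |\Delta(k,n)|\le e^{-E}\qquad\text{for } n\in S,\ k+n\le N.
\]
Its \emph{defect} $\Delta$ then satisfies $|\Delta(k,n)|\le2$ for all $n$,
in $S$ or not. An $(N,E)$-system restricts to an $(N',E')$-system whenever
$N'\le N$ and $E'\le E$.

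\begin{proposition}\label{prop:step}
There is an absolute constant $T_0$ with the following property. Let
$T\ge T_0$ be an integer and let $D\ge e^T$ be a power of $2$. Suppose that
$S\cap[D,2D)$ contains $r\ge\sqrt D$ points that are at least $De^{-T}/r$
apart, and put
\[
  \beta=\frac r{16DT^{33}} .
\]
Then for every $(6D,r)$-system with defect $\Delta$ there is a
$(DT^{-13},rT^{-34})$-system whose defect $\Delta'$ satisfies
\begin{equation}\label{eq:step}
  \bigl|\Delta(k,n)-e^{-\beta(k+n)}\Delta'(k,n)\bigr|\le\exp(-rT^{-34})
\end{equation}
for all $k\ge0$ and all $n\in\N$ with $k+n\le DT^{-13}$.
\end{proposition}

\begin{proof}
Write $E_a=rT^{-a}$. Since $\sqrt D\le r\le D$ and $T\le\log D$, both
$E_a/E_{a+1}=T$ and $E_{50}/\log D$ are as large as we wish when $T_0$ is
large. Hence, for absolute constants $C,c>0$ and integers $0\le a\le49$,
we may use
\[
  CD^Ce^{CE_{a+1}}e^{-cE_a}\le e^{-E_{a+1}},\qquad
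  CD^Ce^{CE_{a+1}}\le e^{E_a}.
\]
We do so finitely many times, without further comment. Put
\[
  \ell=DT^{-13},\qquad R=DT^{-9},\qquad\sigma^2=D^2/E_{12}.
\]
Then $1\le\sigma\le D$, $\ell^2/\sigma^2=E_{38}$ and
$R^2/\sigma^2=E_{30}$.

Divide $[D,2D)$ into intervals of length $\ell$. One of them contains at
least $E_{13}$ of the given points. Let $X$ be the set of these points and
$v$ the midpoint of the interval. The points of $X$ are at least
$\ell e^{-T}/\#X$ apart.

\medskip\noindent
\emph{Step 1: a comparison principle.}
Let $a\in\{13,30\}$ and $0<s\le\ell$. Let $f_0,f_1$ be analytic and bounded
by $16$ on $\re z>0$, and let $\psi$ be entire. Assume that
$|\psi|\le\frac12e^{E_{a+2}}$ on $|z-v|\le11\ell$ and that
\[
  |f_0(n)-\psi(n)|\le\tfrac12e^{-E_a},\qquad
  |f_1(n)-\psi(n+s)|\le\tfrac12e^{-E_a},\qquad n\in X.
\]
We claim that $H(z)=f_1(z)-f_0(z+s)$ satisfies
\begin{equation}\label{eq:compare}
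  |H(z)|\le32\exp(-E_{a+3}\re z/D),\qquad\re z>0,\ |z|\le2D .
\end{equation}

Apply Lemma~\ref{lem:interpolation} to $f_0-\psi$ and to
$f_1-\psi(\cdot+s)$, with $E=E_a$ and $\rho=\ell$. It gives
$|H|\le2e^{-E_{a+2}}$ on the disc $|z-v|\le\ell$, so \eqref{eq:compare}
holds there. On the whole half-plane, $|H|\le32$. The Green function
$\omega(z)=\log|(z+v)/(z-v)|$ is at most $\log(5T^{13})$ on the circle
$|z-v|=\ell$. By the maximum principle, outside the disc we have
\[
  \log|H(z)/32|\le-E_{a+2}\,\omega(z)/\log(5T^{13}).
\]
For $|z|\le2D$,
\[
  \omega(z)=\frac12\log\Bigl(1+\frac{4v\re z}{|z-v|^2}\Bigr)
  \ge\frac{\re z}{16D}.
\]
As $16\log(5T^{13})\le T$, the claim follows.

\medskip\noindent
\emph{Step 2: Gaussian averages.}
Let $w(u)=(\sigma\sqrt\pi)^{-1}e^{-u^2/\sigma^2}$. For $u\in\mathbb C$ we
have $\sum_{j\in\mathbb Z}|w(j-u)|\le2e^{(\im u)^2/\sigma^2}$. For real
$\theta$ define
\[
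  F_\theta(u,z)=\sum_{j=0}^{6D}w(j-u)e^{-ij\theta}\,\widehat\mu_j(z),
  \qquad
  c_\theta(u)=\sum_{j=0}^{6D}w(j-u)e^{-ij\theta}g_j .
\]
Both are bounded in modulus by $4e^{(\im u)^2/\sigma^2}$.

Let $u\in[D/4,3D]$ and $n\in X\cup\{1\}$. Match the $j$-th term of
$F_\theta(u,n)$ with the $(j+n)$-th term of $e^{in\theta}c_\theta(u+n)$.
At most $4D$ terms are left unmatched, and in each of them the argument of
$w$ has modulus at least $D/4$. Thus
\begin{equation}\label{eq:nodes}
  |F_\theta(u,n)-e^{in\theta}c_\theta(u+n)|
  \le2e^{-r}+8De^{-E_{12}/16}\le\tfrac1{16}e^{-E_{13}} .
\end{equation}
Let $(G,c)$ be either $(F_0,c_0)$ or
$(F_\theta F_{-\theta},c_\theta c_{-\theta})$. In the second case the
factors $e^{\pm in\theta}$ cancel. So in both cases
$|G(u,n)-c(u+n)|\le\frac12e^{-E_{13}}$. Also
$|c(u+z)|\le16e^{242E_{38}}$ for $|z-v|\le11\ell$. We apply Step~1 with
$a=13$, $s=1$, $f_0=G(u,\cdot)$, $f_1=G(u+1,\cdot)$ and $\psi=c(u+\cdot)$.
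For $u\in[D/4,3D-1]$, $\re z>0$ and $|z|\le2D$, it yields
\begin{equation}\label{eq:transport}
  |G(u+1,z)-G(u,z+1)|\le32\exp(-E_{16}\re z/D).
\end{equation}

\medskip\noindent
\emph{Step 3: the measures concentrate near the origin.}
Put $\kappa=E_{21}/D$. We show that
\begin{equation}\label{eq:tail}
  \mu_j((\kappa,\infty])\le e^{-E_{22}},\qquad D/2\le j\le3D .
\end{equation}
Let $\chi$ be given by Lemma~\ref{lem:cutoff} for $E=E_{21}$. For integers
$u$, consider the positive measures
$\lambda_u=\sum_{j=0}^{6D}w(j-u)\mu_j$, which have mass at most $4$, and
put $m(u)=\int\chi\,d\lambda_u$.

Let $D/4\le u<3D$ and $\nu=\lambda_{u+1}-e^{-x}\lambda_u$. By
\eqref{eq:transport} with $G=F_0$, Lemma~\ref{lem:cutoff} applies to $\nu$.
By \eqref{eq:nodes} with $n=1$, we have $|\nu([0,\infty])|\le e^{-E_{13}}$.
Hence $|\int\chi\,d\nu|\le2e^{-E_{21}/600}$. Since $\lambda_u$ is positive
and $\chi$ vanishes on $[0,\kappa/16)$, it follows that
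\[
  m(u+1)\le e^{-\kappa/16}m(u)+2e^{-E_{21}/600}.
\]
Iterating from $u=D/4$ gives
$m(j)\le4e^{-E_{21}/64}+6De^{-E_{21}/600}$ for $D/2\le j\le3D$. Finally,
$\lambda_j\ge w(0)\mu_j\ge\mu_j/(2D)$ and $\chi\ge1/2$ on
$(\kappa,\infty]$. This proves \eqref{eq:tail}.

\medskip\noindent
\emph{Step 4: the masses do not oscillate.}
Put $\theta_0=15E_{20}/D$. We show that
\begin{equation}\label{eq:high}
  |c_\theta(v)|\le2e^{-E_{29}},\qquad\theta_0<|\theta|\le\pi .
\end{equation}
Fix $\theta\in[-\pi,\pi]$ and define the entire functions
\[
  Y(z)=\sum_{j=0}^{6D}w(j+z-v)e^{-ij\theta}
       \int_{[0,\kappa]}e^{-zx}\,d\mu_j(x),
  \qquad Z(z)=Y(z)\overline{Y(\bar z)} .
\]
Since $R^2/\sigma^2=\kappa R=E_{30}$, we have
\begin{equation}\label{eq:Ybound}
  |Y(z)|\le4e^{110E_{30}}\le e^{E_{29}},\qquad|z|\le10R .
\end{equation}
Also $|Y|\le4$ on $[0,R]$. If $z\in[0,R]$ and $j\notin[D/2,3D]$, then
$w(j+z-v)\le e^{-E_{12}/16}$. Together with \eqref{eq:tail}, this gives
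\begin{equation}\label{eq:Yapprox}
  |Y(0)-c_\theta(v)|\le3e^{-E_{22}},\qquad
  |Y(z)-F_\theta(v-z,z)|\le3e^{-E_{22}}\quad(0<z\le R).
\end{equation}

Let $G=F_\theta F_{-\theta}$, which equals $|F_\theta|^2$ at real
arguments. Let $X'$ be the set of integers in $[R/2,R]$, and let
$n_0=\min X'$. For $n\in X'$, \eqref{eq:Yapprox} gives
$|Z(n)-G(v-n,n)|\le24e^{-E_{22}}$, while \eqref{eq:transport} gives
\[
  |G(v-n,n)-G(v-n-1,n+1)|\le32e^{-E_{25}/2}.
\]
Summing, we get $|Z-Z(n_0)|\le e^{-E_{26}}$ on $X'$. By \eqref{eq:Ybound},
$|Z-Z(n_0)|\le e^{E_{28}}$ on $|z|\le10R$. Lemma~\ref{lem:interpolation},
applied to $X'$ with centre $0$, $\rho=R$ and $E=E_{26}$, now shows that
\begin{equation}\label{eq:Z}
  \bigl|Z(z)-|Y(0)|^2\bigr|\le2e^{-E_{28}},\qquad|z|\le2R .
\end{equation}

Suppose that $|c_\theta(v)|>2e^{-E_{29}}$. Then $|Y(0)|\ge e^{-E_{29}}$,
so by \eqref{eq:Z} the function $Y$ has no zeros in $|z|\le2R$. On this
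disc, the branch of $L=\log(Y/Y(0))$ with $L(0)=0$ satisfies
$\re L\le2E_{29}$. The Borel--Carath\'eodory inequality gives
\[
  |L(1)|\le\frac{4E_{29}}{2R-1}\le\frac{4E_{20}}D\le1,
  \qquad\text{whence}\qquad
  \Bigl|\frac{Y(1)}{Y(0)}-1\Bigr|\le\frac{8E_{20}}D .
\]
On the other hand, \eqref{eq:Yapprox} and \eqref{eq:nodes}, with $u=v-1$
and $n=1$, give $|Y(1)-e^{i\theta}Y(0)|\le7e^{-E_{22}}$. Hence
$|Y(1)/Y(0)-e^{i\theta}|\le1/D$. It follows that
$|e^{i\theta}-1|\le9E_{20}/D$, and so $|\theta|\le\theta_0$. This proves
\eqref{eq:high}.

\medskip\noindent
\emph{Step 5: return to the first measures.}
For $0\le j\le6D$, Fourier inversion gives
$w(j-v)g_j=\frac1{2\pi}\int_{-\pi}^\pi c_\theta(v)e^{ij\theta}\,d\theta$.
Define the entire function
\[
  \psi(z)=\frac1{2\pi\,w(z-v)}
  \int_{-\theta_0}^{\theta_0}c_\theta(v)e^{iz\theta}\,d\theta .
\]
By \eqref{eq:high}, for integers $j$ with $|j-v|\le2\ell$,
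\[
  |\psi(j)-g_j|\le4De^{4E_{38}}e^{-E_{29}}\le\tfrac14e^{-E_{30}} .
\]
Since $\theta_0\ell=15E_{33}$, for $|z-v|\le12\ell$ we have
\[
  |\psi(z)|\le8D\exp(144E_{38}+180E_{33})\le\tfrac12e^{E_{32}} .
\]
Let $k\ge0$ and $n\in\N$ satisfy $k+n\le\ell$. At each $p\in X$, the values
$\widehat\mu_k(p)$ and $\widehat\mu_{k+n}(p)$ are within $e^{-r}$ of
$g_{k+p}$ and $g_{k+n+p}$, respectively. Step~1 therefore applies with
$a=30$, $s=n$, $f_0=\widehat\mu_k$, $f_1=\widehat\mu_{k+n}$ and the entire
function $\psi(k+\cdot)$. Thus $\nu_{k,n}=\mu_{k+n}-e^{-nx}\mu_k$ satisfies
\begin{equation}\label{eq:sync}
  |\widehat\nu_{k,n}(z)|\le32\exp(-E_{33}\re z/D),
  \qquad\re z>0,\ |z|\le2D .
\end{equation}

\medskip\noindent
\emph{Step 6: the new system.}
Let $\chi'$ be given by Lemma~\ref{lem:cutoff} for $E=E_{33}$. It vanishes
on $[0,\beta)$. For $k\le\ell$, let $\mu'_k$ be the image of the positive
measure $e^{\beta k}\chi'\mu_k$ under $x\mapsto x-\beta$. Then
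\[
  \Delta(k,n)=-\int d\nu_{k,n},\qquad
  e^{-\beta(k+n)}\Delta'(k,n)=-\int\chi'\,d\nu_{k,n}.
\]
By \eqref{eq:sync} and Lemma~\ref{lem:cutoff}, these two numbers differ by
at most $e^{-E_{33}/600}$, which proves \eqref{eq:step}. Since
$\beta\ell\le E_{46}$, for $n\in S$ we obtain
\[
  |\Delta'(k,n)|\le e^{E_{46}}\bigl(e^{-r}+e^{-E_{33}/600}\bigr)
  \le e^{-E_{34}} .
\]
The case $n=1$ gives $\|\mu'_{k+1}\|\le\|\mu'_k\|+e^{-E_{34}}$. As
$\|\mu'_0\|\le1$, all the masses are at most $2$. Hence $\{\mu'_k\}$ is an
$(\ell,E_{34})$-system.
\end{proof}

We now iterate Proposition~\ref{prop:step} to obtain the scalar form of
Theorem~\ref{thm:general}(ii).

\begin{proposition}\label{prop:scalar}
Let $S$ satisfy the hypotheses of Theorem~\textup{\ref{thm:general}(ii)}.
Let $\{\gamma_n\}_{n\ge0}$ be a bounded sequence such that
$\{\gamma_{k+n}\}_{n\ge0}$ is an $S$-moment sequence for every $k\ge0$.
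Then there is a positive measure $\mu$ on $[0,1]$ such that
$\gamma_n=\int t^n\,d\mu$ for all $n\ge0$.
\end{proposition}

\begin{proof}
We may assume that $\gamma_0\le1$. Since $S$ is infinite and $\gamma$ is
bounded, the measures representing the translates are supported in
$[0,1]$. Since $1\in S$, the sequence $\gamma$ is nonincreasing. After the
substitution $t=e^{-x}$, these measures form an $(N,E)$-system for all $N$
and $E$. Fix $n\in\N$. It suffices to prove that $\Delta(0,n)=0$.

In case (a), let $\Lambda=\{n_i\}$ and let $c$ be the infimum in
\eqref{eq:gap}. Let $T_j$ be a fixed integer $T\ge T_0$ with
$e^{-T}\le c/4$. In case (b), let $\Lambda=S$ and
$T_j=\lceil2\log(j+2)\rceil$. For $j\ge0$ put
\[
  r_j=\#\bigl(\Lambda\cap[2^j,2^{j+1})\bigr),\qquad\delta_j=2^{-j}r_j .
\]
In both cases $\{T_j\}$ is nondecreasing and
$\sum_j\delta_jT_j^{-34}=\infty$.

Call $j$ a \emph{record} if
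\begin{equation}\label{eq:record}
  r_i\le2^{-(j-i)/2}r_j\qquad\text{for all } i\le j.
\end{equation}
For any $j$, an index $i\le j$ maximizing $2^{-i/2}r_i$ is a record, and
$\delta_jT_j^{-34}\le2^{-(j-i)/2}\delta_iT_i^{-34}$. Hence the series
$\sum\delta_jT_j^{-34}$ still diverges when restricted to records. Fix a
large $j_0$, and let $J$ be the set of records $j\ge j_0$ with
$\delta_j\ge j^{-2}$. The series also diverges over $J$.

For $j\in J$, the hypotheses of Proposition~\ref{prop:step} hold with
$D=2^j$, $r=r_j$ and $T=T_j$. As $j_0$ is large, only the spacing needs
checking. In case (b), $De^{-T}/r\le j^2e^{-T_j}\le1$. In case (a), if
$n_i\in[D,2D)$, then \eqref{eq:record} gives
$i\le r_0+\dots+r_j\le4r_j$. Therefore
$n_{i+1}-n_i\ge cD/(4r)\ge De^{-T}/r$.

Given $M>0$, choose a finite set $J'\subseteq J$ with
$\sum_{j\in J'}\delta_jT_j^{-34}\ge M$. Call $i$ and $j$ \emph{close} if
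$|i-j|<T_{\max(i,j)}$. As $j_0$ is large, close elements of $J$ satisfy
$1/2\le T_i/T_j\le2$. Select $j\in J'$ with $\delta_jT_j^{-33}$ maximal,
delete from $J'$ all indices close to $j$, and repeat. When $j$ is
selected, at most $4T_j$ indices are deleted, and together they contribute
at most $8\delta_jT_j^{-33}$ to the sum. The selected indices
$j_1>\dots>j_q$ therefore satisfy
\[
  j_p-j_{p+1}\ge T_{j_p},\qquad
  \sum_{p=1}^q\tfrac1{16}\,\delta_{j_p}T_{j_p}^{-33}\ge\frac M{128}.
\]
We may take $T_0$ so large that $2^{T/2}\ge T^{34}$ for $T\ge T_0$. Then
the first inequality and \eqref{eq:record} give
\[
  6\cdot2^{j_{p+1}}\le2^{j_p}T_{j_p}^{-13},\qquad
  r_{j_{p+1}}\le r_{j_p}T_{j_p}^{-34}.
\]
So the system produced by Proposition~\ref{prop:step} at the scale
$2^{j_p}$ restricts to an admissible system at the scale $2^{j_{p+1}}$.

Apply the proposition successively at $j_1,\ldots,j_q$, taking $j_0$ so
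large that $n\le2^jT_j^{-13}$ for all $j\ge j_0$. The defect of the last
system is bounded by $2$, so \eqref{eq:step} yields
\[
  |\Delta(0,n)|\le2e^{-M/128}
  +\sum_{j\ge j_0}\exp\bigl(-2^{j/2}T_j^{-34}\bigr).
\]
Letting $M\to\infty$ and then $j_0\to\infty$, we get $\Delta(0,n)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(ii) After multiplying $A$ by a positive scalar, we may assume that
$\|A\|\le1$. Fix $h\in\HH$ and put $\gamma_n=\|A^nh\|^2$. The $k$-th
translate of $\gamma$ is the sequence attached to $A^kh$, so it is an
$S$-moment sequence. By Proposition~\ref{prop:scalar} and
Theorem~\ref{thm:lambert}, $A$ is subnormal.

(i) Suppose that $1\notin S$ or that $\sum_{n\in S}1/n<\infty$. We first
find $\varepsilon>0$ and positive measures $\tau,\mu_0$ on $[0,1]$, with
$\tau((0,1])>0$, such that the sequence
\[
  \gamma_1=\varepsilon+\int t\,d\tau,\qquad
  \gamma_n=\int t^n\,d\tau\quad(n\ne1)
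\]
satisfies $\gamma_n=\int t^n\,d\mu_0$ for $n\in S_0$. If $1\notin S$, take
$\varepsilon=1$ and let $\tau=\mu_0$ be Lebesgue measure. If
$\sum_{n\in S}1/n<\infty$, then by the M\"untz--Sz\'asz theorem
\cite[Theorem~15.26]{Rudin} the function $t$ is not in the closed span of
$\{t^n:n\in S_0\setminus\{1\}\}$ in $C[0,1]$. Hence some real measure
$\eta$ annihilates this span and has $\varepsilon=\int t\,d\eta>0$. In this
case take $\tau=|\eta|$ and $\mu_0=|\eta|+\eta$.

Let $\mu_1$ be $t\tau$ plus a mass $\varepsilon$ at $0$, and let
$\mu_k=t^k\tau$ for $k\ge2$. Then $\gamma_{k+n}=\int t^n\,d\mu_k$ for all
$k\ge0$ and $n\in S_0$. On $\ell^2$ define
\[
  Ae_k=\sqrt{\gamma_{k+1}/\gamma_k}\;e_{k+1},\qquad
  F(\cdot)e_k=\gamma_k^{-1}\mu_k(\cdot)e_k,\qquad k\ge0 .
\]
The weighted shift $A$ is bounded, $F$ is a semispectral measure, and
\eqref{eq:embry} holds for $n\in S$. If $A$ were subnormal, then
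$\gamma_n=\gamma_0\|A^ne_0\|^2$ would be the moment sequence of a measure
$\mu$ on $[0,1]$. Comparing the moments of order at least $2$ gives
$t^2\mu=t^2\tau$. Hence $\gamma_1=\int t\,d\tau$, which contradicts
$\varepsilon>0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The equivalence is contained in Theorem~\ref{thm:general}. For the primes
we verify condition (a), using a standard consequence of the upper bound
sieve.

\begin{lemma}\label{lem:primes}
There is a sequence of primes $n_1<n_2<\cdots$ satisfying \eqref{eq:gap}
and $\sum_i1/n_i=\infty$.
\end{lemma}

\begin{proof}
By \cite[Theorem~7.3]{Nathanson}, the number of primes $p\le x$ for which
$p+h$ is prime is at most $Cx(\log x)^{-2}\sum_{d\mid h}1/d$, uniformly in
even $h>0$. Moreover, $\sum_{h\le H}\sum_{d\mid h}1/d\le2H$. Hence at most
$C'\eta2^j/j$ primes in $[2^j,2^{j+1})$ are followed by another prime
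within distance $\eta j$. Fix a small $\eta>0$. By the prime number
theorem, for all large $j$ at least $c2^j/j$ primes of this interval
remain, where $c>0$.

Let $\{n_i\}$ enumerate the remaining primes. Then $\sum_i1/n_i=\infty$.
If $n_i\in[2^j,2^{j+1})$ and $j$ is large, then $n_{i+1}-n_i\ge\eta j$ and
$i\ge c2^{j-1}/j$. Thus $i(n_{i+1}-n_i)/n_i\ge c\eta/4$.
\end{proof}

Lemma~\ref{lem:primes} and Theorem~\ref{thm:general}(ii) complete the
proof of Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:dual}}\label{sec:dual}

(i) Let $\mathcal C\subseteq\mathbb R[t]$ be the convex cone of all sums of
the stated form. It contains $t^j$ and $1-t^j=\sum_{i<j}t^i(1-t)$ for
every $j$, so $1$ is an algebraic interior point of $\mathcal C$. Suppose
that $q>0$ on $[0,1]$ and $q\notin\mathcal C$. By the separation theorem,
there is a linear functional $\Gamma$ with $\Gamma\ge0$ on $\mathcal C$,
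$\Gamma(1)=1$ and $\Gamma(q)\le0$. The numbers $\gamma_n=\Gamma(t^n)$ lie
in $[0,1]$.

For each $k$, the functional $p\mapsto\Gamma(t^kp)$ is positive on the
subspace $\mathcal P_S$ of $C[0,1]$. This subspace contains the constants,
so the functional is represented by a positive measure. By
Proposition~\ref{prop:scalar}, $\Gamma$ is integration against a
probability measure on $[0,1]$. Hence $\Gamma(q)>0$, a contradiction.

(ii) We may assume that the $A_i$ are contractions. As $S$ is infinite,
each $\mu_h$ is then supported in $[0,1]^d$. Define a linear functional on
polynomials by $\Gamma_h(t^\alpha)=\|\mathbf A^\alpha h\|^2$. If
$p_1,\ldots,p_d\in\mathcal P_S$ are nonnegative on $[0,1]$, then for every
multi-index $k$,
\[
  \Gamma_h\Bigl(\prod_{i=1}^dt_i^{k_i}p_i(t_i)\Bigr)
  =\int\prod_{i=1}^dp_i(t_i)\,d\mu_{\mathbf A^kh}\ge0 .
\]
By (i), it follows that
$\Gamma_h\bigl(\prod_i((1-t_i)^{m_i}+\varepsilon)\bigr)\ge0$ for every
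multi-index $m$ and every $\varepsilon>0$. Letting $\varepsilon\to0$, we
obtain the inequalities of Theorem~\ref{thm:athavale}. Thus $\mathbf A$ is
jointly subnormal.\qed

\end{document}
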